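\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Corollary}{Corollary}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{The generalized Tur\'an number of a linear forest for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $ex(n,K_s,F)$ be the largest number of copies of $K_s$ in an $F$-free graph of order $n$. We determine $ex(n,K_s,F)$ for every linear forest $F$, every $s\ge2$ and every $n$. Zhu and Chen had done this for large $n$, under restrictions on $s$ and $F$. The case $s=2$ proves the conjecture of Yuan and Zhang on the Tur\'an number of disjoint paths. It also shows that the formula of Bushaw and Kettle for $ex(n,kP_\ell)$ holds for all $n\ge 3k\ell$.
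\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$, $e(G)$ and $\cN_s(G)$ for the numbers of vertices, edges and copies of $K_s$ in $G$. Disjoint union and join are written $G\cup H$ and $G+H$, and $P_\ell$ is the path of order $\ell$. A path is odd or even according to its order.

Throughout, $F=P_{\ell_1}\cup\cdots\cup P_{\ell_k}$ is a linear forest with $\ell_1\ge\cdots\ge\ell_k\ge2$. Put
$$\delta_F=\sum_{j=1}^k\lfloor \ell_j/2\rfloor-1.$$
Let $G_F(n)=K_{\delta_F}+\overline{K}_{n-\delta_F}$, with one more edge added if all components of $F$ are odd. Let $R_\ell(n)$ consist of $\lfloor n/(\ell-1)\rfloor$ disjoint copies of $K_{\ell-1}$ and a clique on the remaining vertices. For $1\le j\le k$ put $L_j=\ell_1+\cdots+\ell_j$ and
$$T_j(n)=K_{L_j-1}\cup R_{\ell_j}(n-L_j+1).$$
The graphs $G_F(n)$ and $T_j(n)$ are $F$-free.

The generalized Tur\'an number $ex(n,K_s,F)$, studied systematically by Alon and Shikhelman \cite{AS}, is the maximum of $\cN_s(G)$ over $F$-free graphs of order $n$. For $s=2$ it is the Tur\'an number $ex(n,F)$. For a single path, the bounds of Erd\H{o}s and Gallai \cite{EG} and Luo \cite{Luo} have the following exact form.

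\begin{Theorem}[\cite{FS,Kop} for $s=2$, \cite{CC} for $s\ge3$]\label{path}
$ex(n,K_s,P_\ell)=\cN_s(R_\ell(n))$.
\end{Theorem}

The forest $kP_3$ behaves differently from all others, and it was settled recently.

\begin{Theorem}[\cite{CL,YZ1} for $s=2$, \cite{WY} for $s\ge3$]\label{P3}
For $n\ge3k$,
$$ex(n,K_s,kP_3)=\max\{\cN_s(K_{3k-1}\cup R_3(n-3k+1)),\ \cN_s(K_{k-1}+R_3(n-k+1))\}.$$
\end{Theorem}

Bushaw and Kettle \cite{BK} proved that $ex(n,F)=e(G_F(n))$ for $F=kP_\ell$ with $k\ge2$, $\ell\ne3$ and $n$ exponential in $\ell$. They conjectured that a lower bound on $n$ linear in $|F|$ is enough. Lidick\'y, Liu and Palmer \cite{LLP} extended the formula to all $F\neq kP_3$ with $k\ge2$, for large $n$. Yuan and Zhang proposed an answer for all $n$.

\begin{Conjecture}[Yuan and Zhang \cite{YZ2}]\label{YZ}
If $\ell_k\ge3$, $\ell_1>3$ and $n\ge|F|$, then
$$ex(n,F)=\max\{e(G_F(n)),e(T_1(n)),\dots,e(T_k(n))\}.$$
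\end{Conjecture}

They proved this when $F$ has at most one odd component. Dong, Ning, Yuan and Zhang \cite{DNYZ} completed the case $k=2$, and their paper lists the other special forests that are known.

For cliques, Zhu and Chen \cite{ZC} determined $ex(n,K_s,F)$ when $k\ge2$, no component is $P_3$, $s\le\delta_F+1$ and
$$n\ge \frac{5\binom{|F|-1}{s}^2}{(|F|-1)\binom{\delta_F}{s-1}}+\delta_F .$$
Chen, Yang, Yuan and Zhang \cite{CYYZ} obtained exact results for forests with only even components.

We remove all of these restrictions. If $n<|F|$, then clearly $ex(n,K_s,F)=\binom ns$. So Theorems \ref{path} and \ref{P3} and our main result together cover every case.

\begin{Theorem}\label{main}
Let $F\ne kP_3$ be a linear forest with $k\ge2$ components, let $s\ge2$ and let $n\ge|F|$. Then
$$ex(n,K_s,F)=\max\{\cN_s(G_F(n)),\ \cN_s(T_1(n)),\dots,\cN_s(T_k(n))\},$$
except that for $F=2P_\ell$ with $\ell$ odd the term $\cN_s(K_1+R_\ell(n-1))$ is added to the maximum.
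\end{Theorem}

\begin{Corollary}\label{cor}
Conjecture \ref{YZ} is true. Moreover, if $F=kP_\ell$ with $k\ge2$ and $\ell\ne3$, then $ex(n,F)=e(G_F(n))$ for all $n\ge3|F|$.
\end{Corollary}

We determine the extremal numbers only, and do not list all extremal graphs.

The main step concerns connected graphs. For odd $\ell$, suppose that $G-c$ is $P_\ell$-free. A \emph{petal} is a component of $G-c$ that is a copy of $K_{\ell-1}$ completely joined to $c$. We call $G$ an \emph{$\ell$-fan} if it has such a vertex $c$ with at least three petals.

\begin{Theorem}\label{conn}
Let $F\neq kP_3$ be a linear forest with $|F|\ge4$, and let $G$ be a connected $F$-free graph of order $n\ge|F|$. Then for every $s\ge2$,
$$\cN_s(G)\le\max\left\{\binom{|F|-1}{s},\ \cN_s(G_F(n))\right\},$$
unless $F=2P_\ell$ with $\ell$ odd and $G$ is an $\ell$-fan.
\end{Theorem}

The proof uses two known ideas. We order the vertices by repeatedly deleting one of small degree, as in \cite{Kop,Luo,ZC}, and we remove one path of $F$ at a time, as in \cite{BK,LLP}. The new point is the choice of the path. It lies in the shortest possible final segment of the ordering, and is lexicographically last there. A path of order $2i+1$ chosen in this way costs no more cliques than $i$ dominating vertices and $i+1$ vertices of degree $\delta_F$, up to an error that we control. Its deletion also leaves the graph connected apart from sparse pieces.

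Section 2 collects the tools. Theorem \ref{conn} is proved in Section 3, and Theorem \ref{main} and Corollary \ref{cor} in Section 4.

\section{Preliminaries}

Write $p=|F|$, $\delta=\delta_F$ and $h=\delta+1$. Let $o$ be the number of odd components of $F$, and let $\mu=1$ if $o=k$ and $\mu=0$ otherwise. Put
$$b=h+o=p-1-\delta,\qquad x_0=\lfloor p/2\rfloor-1=\delta+\lfloor o/2\rfloor .$$
Every $F$-free graph is $P_p$-free. We write $y_+=\max\{y,0\}$.

Given an ordering of $V(G)$, the \emph{back-neighbors} of $v$ are its neighbors that precede it. Their number is the \emph{back-degree} $d^-(v)$. We identify prefixes and suffixes with the subgraphs they induce. The ordering is \emph{connected} if every prefix is connected. A graph is \emph{$d$-degenerate} if it has an ordering with all back-degrees at most $d$. A $P_\ell$-free graph is $(\ell-2)$-degenerate.

\begin{Lemma}[Dirac \cite{Dirac}, Erd\H{o}s and Gallai \cite{EG}]\label{EGD}
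A $P_\ell$-free graph of order $n$ has at most $(\ell-2)n/2$ edges. Let $D$ be $2$-connected and $d\ge2$.
\begin{enumerate}
\item[(i)] If all degrees are at least $d$, then $D$ has a cycle of length at least $\min\{|D|,2d\}$.
\item[(ii)] If all vertices but $v$ have degree at least $d$, then $v$ is an end of a path of order at least $\min\{|D|,2d\}$.
\item[(iii)] If all vertices but $v,v'$ have degree at least $d$, then some $v$--$v'$ path has order at least $d+1$.
\end{enumerate}
\end{Lemma}

The next two lemmas are special cases of the cited theorems.

\begin{Lemma}[Egawa and Ota \cite{EO}]\label{EO}
If $o\ge3$ and $F\ne kP_3$, then every connected graph of order at least $p$ and minimum degree at least $h$ contains $F$.
\end{Lemma}

\begin{Lemma}[Chen and Zhang \cite{CZ}]\label{CZ}
Let $o=1$ and $k\ge2$. A connected $F$-free graph of order $n\ge p$ and minimum degree at least $\delta$ is a subgraph of $K_\delta+\overline K_{n-\delta}$, of $K_1+R_{\delta+1}(n-1)$, or (for $\delta=3$) of $K_2+R_3(n-2)$. In particular it contains no $K_{\delta+2}$.
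\end{Lemma}

\begin{Lemma}[Kopylov \cite{Kop}]\label{Kop}
Let $G$ be connected and $P_p$-free with $|G|\ge p\ge4$. There is an integer $x$ with $1\le x\le x_0$ such that every subgraph of order greater than $p-1-x$ has a vertex of degree at most $x$.
\end{Lemma}

This is Kopylov's theorem on cycles of length at least $p+1$, in the form of \cite[Theorem 5.4]{FKL}, applied to $K_1+G$.

\begin{Lemma}\label{PPDC}
Let $T$ be a graph with real vertex weights $\omega$. Suppose that $\omega(z)+\omega(z')+|P|\le C$ for every path $P$ of $T$ with ends $z,z'$, where $z=z'$ is allowed. Then $e(T)+\sum_z\omega(z)\le(C-1)|T|/2$.
\end{Lemma}

\begin{proof}
Li \cite{Li} proved Bondy's conjecture \cite{Bondy} that $T$ has a family of $|T|$ paths which covers each edge exactly twice and has each vertex as an end exactly twice. Sum the hypothesis over this family.
\end{proof}

\begin{Lemma}\label{core}
Let $o\ge2$ and $F\ne kP_3$, and let $G$ be a connected $F$-free graph with $|G|\ge p$. If $F=2P_\ell$, assume that $G-c$ contains $P_\ell$ for every vertex $c$. Let $J$ be a connected subgraph whose non-cut vertices all have degree at least $h$ in $J$. Then $|J|\le p-1$. If $o=2$ and $J$ is $2$-connected, then $|J|\le p-2$. If $F=2P_\ell$, then $J$ is $2$-connected.
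\end{Lemma}

\begin{proof}
First let $J$ be $2$-connected. For $o\ge3$ apply Lemma \ref{EO}. Let $o=2$ and suppose that $|J|\ge2h+1=p-1$. By Lemma \ref{EGD}, $J$ has a cycle $C$ of length at least $2h$. As $G$ is connected and $P_p$-free, $G$ has no longer cycle than $2h$, and $G-C$ has no edge. So a vertex $v\in J-C$ is adjacent to every second vertex of $C$. Another vertex $y\notin C$ has a neighbor $c\in C$.

If $c$ is not adjacent to $v$, then going from $y$ around $C$ to $v$ gives $P_p$. Otherwise let $P_{2i+1}$ be a component of $F$. Then $y$ and an arc of order $2i$ starting at $c$ form $P_{2i+1}$, and $v$ with the rest of $C$ forms $P_{p-2i-1}$. In both cases $F\subseteq G$, a contradiction.

Now let $J$ have a cut vertex. By Lemma \ref{EGD}, each end block $D$ has a path of order at least $\min\{|D|,2h\}\ge h+1$ starting at its cut vertex.

Suppose that $F=2P_\ell$, so $h=\ell-1$. Two end blocks $D_1,D_2$ must then share their cut vertex $c$, and both must be copies of $K_\ell$. A $P_\ell$ in $G-c$ meets $D_1$, so some $y\notin D_1$ has a neighbor in $D_1-c$. Now $y$ and $D_1-c$ span a $P_\ell$, so $y\in D_2$. This gives a cycle of length $p-1$, hence $P_p\subseteq G$, a contradiction.

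For the other forests, suppose that $|J|\ge p$. Since $p<3h$ and $J$ is $P_p$-free, every end block has a spanning path starting at its cut vertex. Suppose there are only two end blocks. Then either a further block has a non-cut vertex, and Lemma \ref{EGD}(iii) gives $P_{3h+1}$, or $J$ has a spanning path. Both are impossible. So there are three end blocks, and $P_{2h+1}\cup P_h\subseteq J$.

Take the $a=\lceil(o-1)/3\rceil$ shortest odd components of $F$. Let their total order be $2h_a+a$, and let the longest of them be $P_{2j+1}$. The other components have total order at most $p-3a\le2h+1$. Since $o\ge3a-1$,
$$h-h_a\ge(2a-1)j\ge h_a+a-1 ,$$
with equality throughout only for $F=2P_\ell$ or $F=kP_3$. Hence $2h_a+a\le h$, and $F\subseteq P_{2h+1}\cup P_h$, a contradiction.
\end{proof}

We now set up the counting. For the rest of this section $F\ne kP_3$ and $p\ge4$, so $o\le\delta$ and $\delta\ge1$.

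Fix $s\ge2$ and an integer $t\ge0$. Let $N(G)$ be the number of copies of $K_s$ in $K_t+G$ with at least two vertices in $G$. For $t=0$ this is $\cN_s(G)$; larger $t$ is needed for the induction. Given an ordering of $G$, let $\kappa(v)$ count those copies whose last vertex in $G$ is $v$. Then
$$N(G)=\sum_v\kappa(v),\qquad \kappa(v)\le f(d^-(v)),\qquad\text{where } f(d)=\binom{t+d}{s-1}-\binom t{s-1}.$$
The function $f$ is convex and nondecreasing, and $f(0)=0$. Put
$$\varphi=f(\delta)/\delta,\qquad g(j)=f(\delta+j)-f(\delta),\qquad \theta(r)=\sum_{d=0}^{r-1}f(\min\{d,\delta\}),$$
$$X_0=\binom b2-\mu,\qquad \Gamma=\frac1{X_0}\sum_{j=1+\mu}^{b-1}g(j),\qquad N_0=\theta(p-1)+\mu g(1).$$
Also put $m_0=X_0/\delta$. Since $b=\delta+o+1$,
\begin{equation}\label{m0}
m_0=\frac h2+o+\frac{\binom{o+1}2-\mu}{\delta},\qquad 1\le m_0\le b .
\end{equation}
The ratio $g(j)/j$ is nondecreasing, and $\Gamma$ is a weighted mean of these ratios. Together with Jensen's inequality, this gives
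\begin{equation}\label{conv}
f(d)\le\varphi d\ \ (d\le\delta),\qquad \varphi\le g(1)\le\Gamma,\qquad g(j)\le\Gamma j\ \ (0\le j\le b/2),
\end{equation}
\begin{equation}\label{clique}
N(K_{\delta+y})+(b-y)f(\delta)=N_0+\sum_{j=1+\mu}^{y-1}g(j)\le N_0+\Gamma\left(\binom y2-\mu\right)\quad(1+\mu\le y\le b).
\end{equation}

For $n\ge p$ let $m=n-p+1$ and
$$\Omega=\max\{N(K_{p-1}),N(G_F(n))\}=N_0+\max\{\Gamma X_0,\ \delta\varphi m\}.$$
Call a graph $G$ of order $n$ \emph{good} if $N(G)\le\Omega$. Since $\theta(n)\le\Omega$, every $\delta$-degenerate graph is good. Taking a convex combination of the two terms in the maximum, we get
\begin{equation}\label{crit}
N_0+\Gamma X+\sigma\varphi m\le\Omega\qquad\text{whenever } 0\le\sigma\le\delta\text{ and } X\le(\delta-\sigma)m_0 .
\end{equation}

Let $G$ and $x$ be as in Lemma \ref{Kop}, and define
$$Y(x)=\binom b2-\binom{b-x}2-x(x-\delta)_+=
\begin{cases}x(2b-1-x)/2,&x\le\delta,\\ x(2p-3-3x)/2,&x\ge\delta.\end{cases}$$
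Every subgraph $J$ of $G$ has an ordering in which all vertices after the first $p-1-x$ have back-degree at most $x$. So \eqref{conv} and \eqref{clique} give
\begin{equation}\label{kopcount}
N(J)+(p-1-|J|)f(\delta)\le N_0+\Gamma(X_0-Y(x))\qquad\text{if }\delta\le|J|\le p-1 .
\end{equation}
On $[h,(p-2)/2]$ the function $Y$ is concave, and for $o\ge2$ its values $h(h+2o-3)/2$ and $p(p-2)/8$ at the ends are at least $\delta b/2$. Thus
\begin{equation}\label{Ybig}
Y(x)\ge\delta b/2\qquad\text{if } x>\delta .
\end{equation}

\begin{Lemma}\label{small}
Let $G$ and $x$ be as in Lemma \ref{Kop}. Then $G$ is good if (i) $x\le\delta-(o(o+1)-2\mu)/\delta$, or (ii) $o=2$ and $x<\delta$.
\end{Lemma}

\begin{proof}
(i) Here $x\le\delta$, and $N(G)\le N_0+\Gamma(X_0-Y(x))+x\varphi m$ by \eqref{kopcount}. By \eqref{m0} the hypothesis is equivalent to $Y(x)\ge xm_0$. So \eqref{crit} applies with $\sigma=x$.

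(ii) By (i) we may assume $x=\delta-1$. Then $N(G)\le N(K_{\delta+4})+(\delta-1+m)f(\delta-1)$. By \eqref{crit} with $\sigma=\delta-1$, it suffices to show that
$$(1-\mu)g(1)+g(2)+g(3)\le\frac1\delta\sum_{j=1+\mu}^{\delta+2}g(j)+(\delta-1)\bigl(f(\delta)-f(\delta-1)\bigr).$$
By Vandermonde's identity, $f(\delta-1+y)-f(\delta-1)=\sum_{j\ge1}\gamma_j\binom yj$ with all $\gamma_j\ge0$. We compare the coefficients of $\gamma_j$ on the two sides. For $j=1$ we need $6-\mu\le m_0+\delta-1$, which follows from \eqref{m0} and $\delta\ge2$. For $j\ge2$ it is enough that $\delta\binom5{j+1}\le\binom{\delta+4}{j+1}$, and this holds for $\delta\ge2$.
\end{proof}

\begin{Lemma}\label{sigma}
Let $o\ge2$, let $P_{2i+1}$ be a shortest odd component of $F$, and put $\sigma=\max\{i+\frac12,\frac{3i-1}2\}$. If $F\ne2P_3\cup P_2$, then
$$0\le\binom{b-i-1}2-\mu\le(\delta-\sigma)m_0 .$$
For $F=2P_3\cup P_2$ this holds with $1$ in place of $\sigma$. In all cases $\sigma\le\delta$.
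\end{Lemma}

\begin{proof}
The left inequality is clear. The right one says that $2\sigma m_0\le(i+1)(2b-i-2)$.

Let $i=1$. For $b\ge6$ the inequality follows from $m_0\le b$. Otherwise $F=P_5\cup P_3$ with $m_0=9/2$, or $F=2P_3\cup P_2$ with $m_0=5$ and $\delta=2$. Both are checked directly.

Let $i\ge2$ and $\rho=(\binom{o+1}2-\mu)/\delta$. Using \eqref{m0} and $h\ge oi+1-\mu$, we get
\begin{align*}
(i+1)(2b-i-2)-(3i-1)m_0&=\tfrac12h(i+5)+o(3-i)-(i+1)(i+2)-(3i-1)\rho\\
&\ge4+8(o-2)+\tfrac72(1-\mu)-(3i-1)\rho .
\end{align*}
If $o=2$ and $\mu=1$, then $(3i-1)\rho\le10/3$. Otherwise $(3i-1)/\delta\le3/o$, so $(3i-1)\rho\le3(o+1)/2$. In both cases the last line is nonnegative.
\end{proof}

\section{Connected $F$-free graphs}

\noindent\textbf{Proof of Theorem \ref{conn}.}
We prove that $G$ is good, apart from the stated exception, for all $t\ge0$ at once. The proof is by induction on $o$. Suppose that $G$ is neither good nor the exception, and take $x$ from Lemma \ref{Kop}.

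Let $o\le1$, so that $x\le\delta$. By Lemma \ref{small}(i) we must have $o=1$, $\mu=0$ and $x=\delta$. As $G$ is not $\delta$-degenerate, it has a subgraph of minimum degree at least $\delta+1$. By the choice of $x$, this subgraph is $K_{\delta+2}$.

Let $J$ be the largest subgraph of $G$ with minimum degree at least $\delta$. It is connected, since otherwise we could join paths of orders $\delta+2$ and $\delta+1$ in two of its components and obtain $P_p$. By Lemma \ref{CZ}, $|J|\le p-1$. So we can successively delete $m$ vertices of degree at most $\delta-1$ from $G$. Now \eqref{kopcount} gives $N(G)\le N_0+\Gamma+(\delta-1)\varphi m$, contrary to \eqref{crit}.

From now on $o\ge2$. Let $P_\ell$, where $\ell=2i+1$, be a shortest odd component of $F$, and let $F'=F-P_\ell$. Take $\sigma$ from Lemma \ref{sigma}. Note that $h\ge oi$, and that $h=2i$ only if $F=2P_\ell$. Also, $F'$ is not a union of copies of $P_3$.

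\begin{Claim}\label{fans}
(i) If $F=2P_\ell$, then $G-c$ contains $P_\ell$ for every vertex $c$.

(ii) If $F'=2P_{\ell'}$ with $\ell'$ odd, then no induced subgraph of $G$ is an $\ell'$-fan.
\end{Claim}

\begin{proof}
(i) Suppose that $G-c$ is $P_\ell$-free. Here $\delta=\ell-2\ge3$, $\mu=1$, and there are at most two petals. A connected $P_\ell$-free graph other than $K_{\ell-1}$ is $(\ell-3)$-degenerate. So, putting $c$ first, we can order $G$ so that all back-degrees are at most $\delta$, except that one vertex in each petal has back-degree $\delta+1$.

With at most one petal, $N(G)\le\theta(n)+g(1)\le\Omega$. With two petals, the petals and $c$ account for $p-1$ vertices. The other $m$ vertices meet at most $\ell m/2\le(\delta-\frac12)m$ edges. So $N(G)\le N_0+\Gamma+(\delta-\frac12)\varphi m\le\Omega$ by \eqref{crit}. Both cases contradict our assumption.

(ii) Suppose there is such a fan, with center $c$ and petals $Z_1,Z_2,Z_3$. An \emph{outer neighbor} of $Z_j$ is a neighbor outside $Z_j\cup\{c\}$. It lies in none of the petals.

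Let $\ell<\ell'$. An outer neighbor $y$ of $Z_1$ would give $F$ in $Z_1\cup\{y\}$, $Z_2\cup\{c\}$ and $Z_3$. So the three petals are components of $G-c$, and hence $G-c$ is $P_{\ell'}$-free. Then $G$ is $\delta$-degenerate, as $\delta\ge\ell'-1$, a contradiction.

Let $\ell=\ell'$, so $F=3P_\ell$ and $\delta\ge\ell$. Two petals cannot have distinct outer neighbors. If two petals have outer neighbors, then there is only one outer neighbor $y$ in all. In that case $G-c-y$ is $P_\ell$-free and $G$ is $\delta$-degenerate, a contradiction.

So some petal is a component of $G-c$, and therefore $G-c$ is $2P_\ell$-free. Exactly one component $D$ of $G-c$ contains $P_\ell$, and $D$ is not an $\ell$-fan, since otherwise $G$ is again $\delta$-degenerate. Apply induction to $D$ with $t+1$ in place of $t$. It shows that $N(G)\le N(K_1+G')$, where $G'$ arises from $G-c$ by replacing $D$ either by $G_{2P_\ell}(|D|)$, or by a clique of order less than $2\ell$ and isolated vertices.

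The graph $K_1+G'$ is not $\delta$-degenerate, so the second alternative holds and
$$N(G)\le N(K_a)+(n-a)(i+\tfrac12)\varphi\qquad\text{with }\delta+2\le a\le2\ell\le p-2-i .$$
By \eqref{clique}, Lemma \ref{sigma} and \eqref{crit}, $G$ is good, a contradiction.
\end{proof}

\subsection*{The ordering}

Construct an ordering from the end, by repeatedly deleting a non-cut vertex that has least degree among the non-cut vertices. This ordering is connected. Let $H$ be the longest prefix whose last vertex has back-degree at least $h$. It exists because $G$ is not $\delta$-degenerate. All non-cut vertices of $H$ have degree at least $h$ in $H$, so Lemma \ref{core} applies and $|H|\le p-1$. All vertices of $W=V(G)\setminus V(H)$ have back-degree at most $\delta$.

Let $V_0$ be the set of the first $p-1$ vertices. For the next claim only, reorder $V_0$ so that all its vertices after the first $p-1-x$ have back-degree at most $x$. Let $K^*$ be the set of these first $p-1-x$ vertices. It contains every subgraph of $G[V_0]$ with minimum degree greater than $x$.

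\begin{Claim}\label{exist}
If $o\ge3$, then $x\ge o(i-1)+1$, and some path of order $\ell$ has at most $i$ vertices in $K^*$.
\end{Claim}

\begin{proof}
The bound on $x$ is trivial for $i=1$. For $i\ge2$ we have $\delta\ge2o-\mu$, so $(o(o+1)-2\mu)/\delta\le o-1$. Lemma \ref{small}(i) then gives $x\ge\delta-o+2\ge o(i-1)+1$. In particular $x\ge2i$ unless $i=x=1$.

Suppose that there is no such path. If $i=x=1$, then the vertices outside $K^*$ are leaves attached to distinct vertices of $K^*$. So $N(G)\le N(K_{p-2})+(p-2)f(1)\le N(K_{p-1})$, a contradiction.

Let $x\ge2i$. The edges not inside $K^*$ form a $P_{2i+2}$-free graph, because a $P_{2i+2}$ in it has a subpath of order $\ell$ with at most $i$ vertices in $K^*$. So there are at most $in$ such edges. Put $Y=Y(x)$ and $\xi=x(x-\delta)_+$. By \eqref{conv}, $f(d)\le\varphi d+(\Gamma-\varphi)(d-\delta)_+$ for $d\le x_0$. Together with \eqref{clique}, this gives
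$$N(G)\le N_0+\Gamma(X_0-Y)+\varphi(in-x\delta-\xi).$$
Since $\delta\ge2i+1$, we have $m_0\le b\le p-2-2i$. Hence
$$Y+x\delta+\xi=\tfrac12x(2p-3-x)\ge i(2p-3-2i)\ge i(p-1+m_0).$$
Also $Y\ge ib\ge im_0$, by \eqref{Ybig} if $x>\delta$, and by $Y\ge i(2b-1-2i)$ otherwise. As $\varphi\le\Gamma$, it follows that
$$N(G)\le N_0+\Gamma(X_0-Y)+\varphi(Y-im_0+im)\le N_0+\Gamma(X_0-im_0)+i\varphi m .$$
This contradicts \eqref{crit}.
\end{proof}

Return to the connected ordering. We now reorder $H$, keeping the ordering connected and leaving $W$ unchanged. In each case, $S$ denotes the shortest suffix of the resulting ordering that contains $P_\ell$.

\medskip\noindent\textbf{Case A.} $H$ has a cut vertex.

Then $F\ne2P_\ell$ by Lemma \ref{core}, so $h\ge\ell$. Since $|H|<3h$, the graph $H$ consists of two end blocks $D_1,D_2$ joined by a possibly trivial path. We may assume $|D_2|\le|D_1|$, so $|D_2|\le p/2$. Let $c$ be the cut vertex of $D_2$. List $D_1$, then the path up to $c$, then $D_2-c$. The graph $D_2-c$ has minimum degree at least $h-1$, so it contains $P_\ell$. Hence $S\cap H\subseteq D_2-c$, and all vertices of $S$ have back-degree at most $x_0$.

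\medskip\noindent\textbf{Case B.} $H$ is $2$-connected, and there is a set $A_0\subseteq V(H)$ with $|A_0|\le i$ such that $H-A_0$ is connected and $G[W\cup A_0]$ contains $P_\ell$.

List $H-A_0$ and then $A_0$. Then $|S\cap H|\le i$.

\medskip\noindent\textbf{Case C.} $H$ is $2$-connected and Case B does not hold.

Suppose first that $x\le\delta$. Then $|H|\le p-1-x$ and $V(H)\subseteq K^*$. If $o\ge3$, let $A_0$ be the set of vertices of $H$ on the path from Claim \ref{exist}. Then $H-A_0$ is connected. For $i=1$ this holds by $2$-connectivity. For $i\ge2$, two components would give $2(h+1-|A_0|)\le p-1-x-|A_0|$, that is, $x\le o+|A_0|-3$, contrary to Claim \ref{exist}. So Case B would hold. Therefore $o=2$, and $x=\delta$ by Lemma \ref{small}(ii). Thus $|H|\le\delta+3$. We keep the ordering.

Suppose next that $x>\delta$. If no back-degree exceeds $x_0$, we keep the ordering. Otherwise let $K\subseteq H$ be the longest prefix whose last vertex has back-degree greater than $x_0$. It has no cut vertex, since two end blocks would give a path of order $2x_0+3\ge p$. So $K$ has minimum degree greater than $x_0$, and $V(K)\subseteq K^*$. For $o=2$ this is impossible, as then $|K^*|=x_0+1$. So $o\ge3$.

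Let $A_0$ be the set of vertices of $K$ on the path from Claim \ref{exist}. Then $K-A_0$ is connected, because $2(x_0+2-|A_0|)>p-1-x-|A_0|$. Reorder $K$ so that $A_0$ comes last. Now $|S\cap K|\le i$. So whenever $x>\delta$ in Case C, every vertex of $S$ other than its first $i$ vertices has back-degree at most $x_0$.

\subsection*{The path}

Let $a_1$ be the first vertex of $S$. Then $S-a_1$ is $P_\ell$-free. In all three cases, every vertex of $S\cap H$ has degree at least $h$ in $H$. Also, $a_1$ is not the first vertex $v$ of $G$. In Cases A and B this is clear. In Case C, either $h\ge\ell$ and $H-v$ contains $P_\ell$, or Claim \ref{fans}(i) applies.

Let $Q$ be a path of order $\ell$ in $S$. It contains $a_1$. We use the following notation.
\begin{itemize}
\item $A$ is the set of the $i$ earliest vertices of $Q$, $U$ is the set of the other $i+1$ vertices, and $u=|U\cap H|$. We call $Q$ \emph{heavy} if $u=0$, that is, if it has at least $i+1$ vertices in $W$.
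\item $M$ is the component of $G-Q$ containing the prefix before $a_1$, and $T=G-Q-M$. Thus $T\subseteq S-a_1$.
\item For $z\notin Q$, $q(z)$ is the number of back-neighbors of $z$ on $Q$.
\end{itemize}

Let $Q_1,Q_2$ be the two, possibly empty, subpaths forming $Q-a_1$. Suppose that for each $z\in T$ a set of its neighbors on $Q$ has been specified. Let $\alpha(z)$ and $\beta(z)$ be the largest orders of subpaths of $Q_1$ and $Q_2$, respectively, that start in this set, or $0$ if there is none. Since $S-a_1$ is $P_\ell$-free, every path of order $\lambda$ in $T$ with ends $z,z'$ (possibly equal) satisfies
\begin{equation}\label{reach}
\alpha(z)+\lambda+\beta(z')\le2i\qquad\text{and}\qquad\alpha(z')+\lambda+\beta(z)\le2i .
\end{equation}

\begin{Claim}\label{Q}
The path $Q$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] $q(z)\le i$ for all $z\notin Q$, and no $z\in W\setminus Q$ has two back-neighbors that are consecutive on $Q$.
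\item[(ii)] If $u\ge1$, then no path of order $i+1$ in $T$ has an end adjacent to $Q$. Moreover, at most $\varepsilon$ vertices $z\in W\setminus Q$ have $q(z)=i$, where $\varepsilon=1$ if $u=1$ and $\varepsilon=0$ if $u\ge2$.
\item[(iii)] $T\subseteq W$.
\end{enumerate}
\end{Claim}

\begin{proof}
Consider the heavy paths of order $\ell$ in $S$ if there are any, and all paths of order $\ell$ in $S$ otherwise. Among them choose $Q=v_1\cdots v_\ell$ so that the sequence of positions of $v_1,\dots,v_\ell$ in the ordering is lexicographically largest.

Let $z\notin Q$. If $Q$ is heavy and $z\in H$, then $q(z)\le|Q\cap H|\le i$. In every other case, $z$ has no two consecutive back-neighbors on $Q$, and $v_1$ is not a back-neighbor of $z$. Indeed, we could otherwise insert or prepend $z$ and drop $v_\ell$, obtaining a better path. This proves (i).

Let $u\ge1$, so that $S$ has no heavy path, and assume (iii) for the moment. A path of order $i+1$ in $T$ with an end adjacent to $Q$ would extend along $Q$ to a heavy path, so there is none.

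Let $z\in W\setminus Q$ have $q(z)=i$. Its back-neighbors on $Q$ are
$$v_2,v_4,\dots,v_{2j},\ v_{2j+3},v_{2j+5},\dots,v_\ell$$
for some $0\le j\le i$. If $j=i$, then $z$ can replace any of $v_1,v_3,\dots,v_\ell$. These vertices are then all later than $z$, and $Q$ is heavy, a contradiction. So $j<i$, and $v_\ell$ is a back-neighbor of $z$.

For any other back-neighbor $v_r$, the path $v_1\cdots v_rzv_\ell v_{\ell-1}\cdots v_{r+2}$ shows that $v_{r+1}$ is later than $z$. The path $zv_\ell\cdots v_2$ shows the same for $v_1$. These $i$ vertices lie in $W$, so they are exactly the vertices of $Q\cap W$. Hence $u=1$, and $j$ is determined by $Q$. A second such vertex $z'$ would give the heavy path $v_1\cdots v_{2j}zv_{2j+3}\cdots v_\ell z'$. So (ii) holds if (iii) does.

Suppose that (iii) fails. Take a longest path $P$ in $T\cap H$, with order $\lambda$ and ends $z,z'$. Define $\alpha,\beta$ from the neighbors in $Q\cap H$. The degree of $z$ in $H$ is at most $(\lambda-1)+1+\alpha(z)+\beta(z)$, and similarly for $z'$. By \eqref{reach}, $2h\le4i$. So $F=2P_\ell$, and all these estimates are equalities.

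Thus $a_1\in H$, and $z$ and $z'$ are adjacent to $a_1$ and to all other vertices of $P$. For each of $Q_1,Q_2$, each of $z,z'$ has as neighbors in $H$ either all vertices of that subpath or none. Since $|Q_1|+|Q_2|=2i$, equality in \eqref{reach} leaves two possibilities. Either $\lambda=2i$, or $z$ and $z'$ are both completely joined to the same subpath $Q_j\subseteq H$, of order $2i-\lambda$. In either case $(S-a_1)\cap H$ contains a cycle $C$ of length $2i$ through $z$. Its vertex set is a component of $S-a_1$, as this graph is $P_\ell$-free. In particular we are in Case C.

Replace $Q$ by a spanning path of $V(C)\cup\{a_1\}$. Now $u=i+1$. The only possible back-neighbor on $Q$ of a vertex outside $Q$ is $a_1$, so $q(z)\le1\le i-1$ for all $z\notin Q$. The new $T$ is attached to $Q$ only at $a_1$, and $H-a_1$ is connected, so $T\subseteq W$.

Finally, $H$ is hamiltonian by Lemmas \ref{core} and \ref{EGD}. A path of order $i+1$ in $W$ with an end adjacent to $H$ could be continued by an arc of order $i$ of a Hamilton cycle of $H$, and this would put us in Case B. So the new path satisfies (i)--(iii).
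\end{proof}

\subsection*{The count}

Let $W^*=\emptyset$ if $u=0$, and let $W^*=\{z\in W\setminus Q:q(z)\le i-1\}$ if $u\ge1$. Put $\kappa^*(z)=(1+1/\delta)\kappa(z)$ for $z\in W^*$, and $\kappa^*(z)=\kappa(z)$ otherwise.

\begin{Claim}\label{tail}
$\sum_{z\in T}\kappa^*(z)\le\sigma\varphi|T|$. If $T$ has no edge, then the sum is at most $i\varphi|T|$.
\end{Claim}

\begin{proof}
Let $u=0$. By \eqref{conv} the sum is at most $\varphi(e(T)+\sum q(z))$. Define $\alpha,\beta$ from the back-neighbors on $Q$. No two of these are consecutive, so $q(z)\le(\alpha(z)+\beta(z))/2+1$. (If $a_1$ is one of them, then its neighbors along $Q$ are not.) By \eqref{reach}, $q(z)+q(z')+\lambda\le2i+2$ for every path of $T$ with order $\lambda$ and ends $z,z'$. Lemma \ref{PPDC} bounds the sum by $(i+\frac12)\varphi|T|$.

Let $u\ge1$, and put $\omega(z)=\min\{q(z),i-1\}$. For $z\in W^*$ we have $\kappa^*(z)\le\varphi(d^-(z)+1)$. So the sum is at most $\varphi(e(T)+\sum\omega(z)+|T|)$.

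We claim that $\omega(z)+\omega(z')+\lambda\le3i-2$ for every path of $T$. If an end is adjacent to $Q$, then $\lambda\le i$ by Claim \ref{Q}(ii). Otherwise both weights are $0$ and $\lambda\le2i$, which is enough for $i\ge2$. For $i=1$, Claim \ref{Q}(ii) shows that $T$ has no edge, so $\lambda=1$. Lemma \ref{PPDC} now bounds the sum by $\frac{3i-1}2\varphi|T|$.

The last assertion follows from the same two estimates with $e(T)=0$.
\end{proof}

\begin{Claim}\label{hub}
$\sum_{z\in M}\kappa^*(z)+\sum_{a\in A}\kappa(a)\le N(K_i+M)$.
\end{Claim}

\begin{proof}
Identify $A$ with the vertex set of $K_i$. We assign distinct cliques counted by $N(K_i+M)$ to the terms on the left.

Consider a clique whose last vertex is in $A\cap H$, or is a vertex of $M$ preceding $U$. It avoids $U$, and it avoids $T$ because $T\subseteq W$ and there are no edges between $M$ and $T$. Assign it to itself.

For any other $z\in M$, fix an injection of its at most $i$ back-neighbors on $Q$ into $K_i$. This maps the cliques counted by $\kappa(z)$ to distinct cliques whose last vertex in $M$ is $z$. If $z\in W^*$, then $z$ is of this kind, and some vertex $a$ of $K_i$ is not used by the injection. In each image clique, replace one back-neighbor of $z$ (or its image) by $a$. Each resulting clique arises at most $\delta$ times, so we obtain at least $\kappa(z)/\delta$ further cliques.

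Finally let $a\in A\cap W$. Then $\kappa(a)\le f(\delta)$ and $V(H)\subseteq V(M)\cup A$. As $N(G)>\theta(n)$, some vertex $v$ has $\kappa(v)>f(\delta)$, and necessarily $v\in H$. Replacing $v$ by $a$ in the cliques counted by $\kappa(v)$ gives more than $\kappa(a)$ cliques. They have not been used, since their only vertex in $W$ is $a$.
\end{proof}

Let $L=\sum_{v\in U}(\kappa(v)-f(\delta))_+$. Only the $u$ vertices of $U\cap H$ contribute to $L$.

\begin{Claim}\label{step}
$N(G)+\frac1\delta\sum_{z\in W^*}\kappa(z)\le\Omega+L$.
\end{Claim}

\begin{proof}
By Claims \ref{tail} and \ref{hub}, the left side is at most
$$Z=N(K_i+M)+\sum_{v\in U}\kappa(v)+\sigma\varphi|T| .$$
If $N'$ denotes the count $N$ with $t+i$ in place of $t$, then $N(K_i+M)=N'(M)+|M|f(i)+N(K_i)$. The graph $M$ is connected and $F'$-free, and it is not the exception for $F'$, by Claim \ref{fans}(ii). By induction, one of the following holds.

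(a) $|M|\ge|F'|$ and $N(K_i+M)\le N(K_i+G_{F'}(|M|))=N(G_F(|M|+i))$. Since $\sigma\le\delta$, we get $Z\le N(G_F(n))+L$.

(b) $N(K_i+M)\le N(K_a)+(|M|+i-a)f(i)$, where $a=i+\min\{|M|,|F'|-1\}\le p-2-i$.

In case (b), suppose first that $a\le\delta+1$. The bound in (b) is then at most $\theta(|M|+i)$. The $j$-th vertex of $U$ has back-degree at most $|M|+i+j-1$ if it lies in $H$. If it lies in $W$, then $|M|+i+j-1\ge|H|>\delta$. Hence $Z\le\theta(|M|+\ell)+L+\sigma\varphi|T|$. As $|M|+\ell\ge|H|>\delta$, this is at most $\theta(n)+L$.

Suppose now that $a\ge\delta+2$. Since $f(i)\le\sigma\varphi\le f(\delta)$ and $n-a-i-1\ge m$, \eqref{clique} gives
$$Z\le N(K_a)+(p-1-a)f(\delta)+\sigma\varphi m+L\le N_0+\Gamma\left(\binom{b-i-1}2-\mu\right)+\sigma\varphi m+L .$$
By Lemma \ref{sigma} and \eqref{crit}, $Z\le\Omega+L$, unless $F=2P_3\cup P_2$. For that forest, $a\ge4$ gives $|M|\ge3$, so $M$ contains $P_3$ and $T$ has no edge. By Claim \ref{tail} we may then use $1$ in place of $\sigma$, and the same argument applies.
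\end{proof}

Since $N(G)>\Omega$, Claim \ref{step} gives
\begin{equation}\label{gain}
\frac1\delta\sum_{z\in W^*}\kappa(z)<L .
\end{equation}
If $u=0$, then both sides are $0$, a contradiction. So $u\ge1$, and we are in Case A or Case C. Put
$$w=|Q\cap W|=i+1-u,\qquad \iota=p-1-|H|,\qquad \nu=\lfloor o/2\rfloor .$$
We will find numbers $Y$ and $\Lambda$ such that
\begin{equation}\label{goal}
N(H)+\iota f(\delta)\le N_0+\Gamma(X_0-Y),\qquad L\le\Gamma\Lambda,\qquad \frac Y\delta\ge\Lambda+(w+\varepsilon-\iota)_+ .
\end{equation}
This will finish the proof. Indeed, $N(G)>N_0+\Gamma X_0$, so Claim \ref{Q}(ii) and \eqref{goal} give
$$\frac1\delta\sum_{z\in W^*}\kappa(z)\ge\frac{N(G)-N(H)-(w+\varepsilon)f(\delta)}\delta\ge\frac{\Gamma Y}\delta-(w+\varepsilon-\iota)\varphi\ge\Gamma\Lambda\ge L ,$$
contrary to \eqref{gain}.

If all vertices of $U$ have back-degree at most $x_0=\delta+\nu$, then \eqref{conv} lets us take $\Lambda=u\nu$. In that case
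\begin{equation}\label{un}
\Lambda+w\le(i+1)\nu\le b/2 .
\end{equation}

In Case A we take $\Lambda=u\nu$. The numbers $y_j=|D_j|-1-\delta$ satisfy $y_1,y_2\ge1$ and $y_1+y_2\le o$. So
$$N(H)\le\theta(|H|)+\sum_{j=1}^{o-1}g(j)+g(1),$$
and we may take $Y=\binom b2-\binom o2-1\ge\delta(h/2+o)$. For $u\ge2$ the last inequality of \eqref{goal} follows from \eqref{un}. For $u=1$ it follows from $\nu+i+1\le h/2+o$.

In Case C we take $Y=Y(x)$, by \eqref{kopcount}. If $x\le\delta$, then $o=2$, $x=\delta$ and $|H|\le\delta+3$. So $L\le g(1)+g(2)\le3\Gamma$. Also $\iota\ge\delta\ge i+1\ge w+\varepsilon$, and $Y/\delta=(\delta+5)/2\ge3$. Thus \eqref{goal} holds with $\Lambda=3$.

If $x>\delta$, take $\Lambda=u\nu$. By \eqref{Ybig} and \eqref{un}, \eqref{goal} holds when $\varepsilon=0$ or $\iota\ge1$. Otherwise $u=1$ and $\iota=0$, so $o\ge3$ by Lemma \ref{core}, and we need $Y/\delta\ge\nu+i+1$. For $\nu\ge2$ this follows from $\nu+i+1\le(i+1)\nu\le b/2$. For $\nu=1$ we have $o=3$ and $x=h$, and then $Y=h(h+3)/2\ge\delta(h/2+2)\ge\delta(i+2)$.

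This completes the proof of Theorem \ref{conn}. \hfill$\square$

\section{Generalized Tur\'an number}

\noindent\textbf{Proof of Theorem \ref{main}.}
All the graphs in the statement are $F$-free, so only the upper bound is needed. We use induction on $k$ and the notation of Section 2 with $t=0$. Let $G$ be an $F$-free graph of order $n$. Note that a good graph satisfies the required bound.

Put $\ell=\ell_k$ and $F^-=F-P_\ell$. Suppose that $G$ is $F^-$-free. By induction, or by Theorem \ref{path} or \ref{P3}, $\cN_s(G)$ is at most the count in some $T_j(n)$ with $j<k$ or in some $(\delta_{F^-}+1)$-degenerate graph. The latter is good, since $\delta_{F^-}+1\le\delta$.

So fix a copy of $F^-$ in $G$. Let $G_1,\dots,G_r$ be the components of $G$ that it meets, and let $F_j$ be its part in $G_j$. Then $G_j$ is $(F_j\cup P_\ell)$-free, and all other components are $P_\ell$-free.

Write $\delta_j=\delta_{F_j\cup P_\ell}$. By Theorems \ref{conn}, \ref{path} and \ref{P3}, each $G_j$ can be replaced, without decreasing the number of copies of $K_s$, by a graph of the same order of one of two types.
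\begin{itemize}
\item[I.] A clique of order at most $|F_j|+\ell-1$, together with a disjoint $P_\ell$-free graph.
\item[II.] The graph $G_{F_j\cup P_\ell}(|G_j|)$; or $K_1+R_\ell(|G_j|-1)$, if $F_j=P_\ell$ with $\ell\ge5$ odd; or $K_{\delta_j}+R_3(|G_j|-\delta_j)$, if $F_j\cup P_\ell$ is a union of copies of $P_3$.
\end{itemize}
A graph of type II is $(\delta_j+1)$-degenerate and has at most $\delta_j+\frac12$ edges per vertex.

Let $F_{\rm I}$ and $F_{\rm II}$ be the unions of the parts $F_j$ of each type. Consider the graphs of type I together with the $P_\ell$-free components. By Theorem \ref{path} we may assume that they form a disjoint union of cliques. Any $j$ of these cliques have at most $|F_{\rm I}|+j(\ell-1)$ vertices in total. By convexity of $\binom{\cdot}{s}$, we may replace them by $K_a\cup R_\ell(n')$ for some $a\le|F_{\rm I}|+\ell-1$ and $n'\ge0$. If $F_{\rm II}$ is empty, the same argument gives $\cN_s(G)\le\cN_s(T_k(n))$.

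Suppose that $r=1$ and $G_1$ has type II. If $G_1$ was replaced by $G_F(|G_1|)$, then $\cN_s(G)\le\cN_s(G_F(n))$, because $\ell-2\le\delta$. Otherwise $F=2P_\ell$, and the new graph is a subgraph of the join of $K_1$ with a $P_\ell$-free graph. By Theorem \ref{path}, it has at most $\cN_s(K_1+R_\ell(n-1))$ copies of $K_s$.

It remains to consider $r\ge2$ with $F_{\rm II}$ nonempty. Now $\delta_j+1\le\delta$ for all $j$, so the new graph is the union of $K_a$ and a $\delta$-degenerate graph. If $a\le\delta+1$, it is good. So let $y=a-\delta\ge2$; in particular $F_{\rm I}$ is nonempty.

Let $\eta$ and $\eta'$ be the sums of $\lfloor|P|/2\rfloor$ over the components $P$ of $F_{\rm I}$ and $F_{\rm II}$, respectively. Let $q=|F_{\rm II}|$. Outside $K_a$ there are at most $\sigma=\delta-\eta+\frac12$ edges per vertex. Hence
$$\cN_s(G)\le N(K_a)+(n-a)\sigma\varphi .$$
By \eqref{clique} and \eqref{crit}, it suffices to show that $\binom y2\big/\binom b2\le(\eta-\frac12)/\delta$.

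If $F_{\rm I}$ has $o_{\rm I}$ odd components, then
$$y\le b-q=\eta+o_{\rm I}+\lceil\ell/2\rceil-\eta'\le2\eta+1 ,$$
because $o_{\rm I}\le\eta$ and $\lfloor\ell/2\rfloor\le\eta'$. Equality in the last step would force $F_{\rm I}$ to consist of copies of $P_3$, and then $\ell=3$ and $F_{\rm II}=P_3$. This is excluded, so $y\le2\eta$. Also $\delta\le\eta+2\eta'-1\le\eta+q-1$. Therefore
$$\frac{\binom y2}{\binom b2}\le\frac{\binom y2}{\binom{y+q}2}\le\frac{2\eta(2\eta-1)}{(2\eta+q)(2\eta+q-1)}\le\frac{2\eta-1}{2(\eta+q-1)}\le\frac{\eta-\frac12}\delta ,$$
where the third inequality is equivalent to $q^2-q+2\eta\ge0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Let $F=2P_\ell$ with $\ell\ge5$ odd. In $K_1+R_\ell(n-1)$, the center and two petals span $\ell(\ell-1)\le e(G_F(p-1))$ edges. The other $m$ vertices meet at most $\ell m/2\le\delta m$ edges. So the extra term of Theorem \ref{main} is not needed for $s=2$. Conjecture \ref{YZ} follows for $k\ge2$, and the case $k=1$ is contained in Theorem \ref{path}.

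Now let $F=kP_\ell$ with $k\ge2$ and $\ell\ne3$. Then $e(T_j(n))\le e(T_k(n))\le\binom{p-1}2+(\ell-2)m/2$ for all $j$, while $e(G_F(n))=\binom{p-1}2-\delta m_0+\delta m$. Since $\ell-2\le\delta$, the graph $G_F(n)$ attains the maximum whenever $m\ge2m_0$. By \eqref{m0}, this holds for $n\ge3p$. \hfill$\square$

\end{document}
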